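\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\lk}{\ell k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\LE}{\lambda_{L}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Lescop's Invariant and the Floer Exact Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poudel expressed the Lescop invariant of a closed oriented $3$-manifold with
positive first Betti number through the Euler characteristic of its instanton
Floer homology. We correct a torsion factor in the statement and give a short
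proof which handles all Betti numbers, all torsion and all admissible bundles
at once. The proof is an induction on the number of components of a surgery
link.
\end{abstract}

\maketitle

\section{Introduction}
The Casson invariant $\lambda(\Sigma)$ of an integral homology sphere
\cite{AM} is related to its instanton Floer homology \cite{F1} by the formula
$\chi(I_*(\Sigma)) = 2\lambda(\Sigma)$ of Taubes \cite{CT}. Both sides have
counterparts for manifolds with positive first Betti number: the Lescop
invariant $\LE$, see \cite{LE}, and the Floer homology of an admissible
bundle. Poudel \cite{PO} found the relation between them. We give a new proof
of it, in the following form.

\begin{theorem1}
For every closed oriented connected $3$-manifold $M$ with $b_1(M)\ge 1$ and
every admissible bundle $P$ over $M$,
\begin{align*}
\LE(M) &= -\frac12\,\chi(I_*(M,P)) - \frac1{12}\,|\Tor(H_1(M))|
   && \textnormal{if } b_1(M)=1,\\
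\LE(M) &= \frac12\,(-1)^{b_1(M)}\,\chi(I_*(M,P))
   && \textnormal{if } b_1(M)\ge 2.
\end{align*}
\end{theorem1}

This differs in two ways from the statement in the arXiv text of \cite{PO}, to
which all our references are made. First, the second formula is printed there
with an extra factor $|\Tor(H_1(M))|$ on the right. With that factor it is
false, for example for $T^3\,\#\,\mathbb{RP}^3$; we explain this and locate
the slip in Section \ref{S:ex}. Second, when $H_1(M)$ has $2$-torsion, the
formulas are asserted there for some admissible bundle and only conjectured
for all. Scaduto and Stoffregen \cite{SS} quote Poudel's result for all
admissible bundles, so we claim no priority for this extension.

The proof in \cite{PO} presents $M$ by surgery on a link in a rational
homology sphere and evaluates both sides separately for $b_1(M) = 1$, $2$, $3$
and $b_1(M) \ge 4$, by means of Seifert matrices, the Sato--Levine invariant
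and the triple linking number. To accommodate torsion it relies on a further
gauge theoretic result, Masataka's theorem \cite{MT} on knots in rational
homology spheres.

We will need none of these. We present $M$ by surgery on a link in $S^3$, and
observe that both sides respond to a change of framing the way a determinant
does: raising the framing of a component by one adds the value on the link
with that component deleted. By induction on the number of components, the
truth of the theorem is therefore independent of the framings. But the
framings can be chosen so that $H_1(M) = \Z$, where the theorem follows at
once from that of Taubes. The only other result we take from gauge theory is
the Floer exact triangle, which we use for arbitrary knots rather than just
null-homologous ones.

The plan of comparing the exact triangle with Lescop's formula is Poudel's,
and the calculation in Section \ref{S:Z} is the standard one, found also in
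\cite{PO}. Garoufalidis \cite{GA} obtained a three-term relation by expanding
the determinants in Lescop's formula, as we do in Proposition \ref{P:A}.
Kerler \cite[Lemma 2]{KE} described $\LE(M)$ for all $b_1(M)\ge 1$ at once by
fixing an epimorphism $H_1(M)\to\Z$. Inductions over surgery triangles are
well known; see Culler \cite{CU} and, closest to ours, Scaduto's computation
of the Euler characteristic of framed instanton homology
\cite[Corollary 1.4]{SC}.

\section{Instanton Floer Homology and Surgery}\label{S:inst}
A $U(2)$-bundle $P$ over a closed oriented connected $3$-manifold $M$ is
\emph{admissible} if $c_1(P)$ is odd on some class in $H_2(M)$, or if $M$ is
an integral homology sphere. Its Floer homology $I_*(M,P)$ is formed with the
determinant one gauge group and depends on $P$ only through $c_1(P)$ mod $2$.
As in \cite{PO}, Euler characteristics refer to the absolute $\Z_2$-grading of
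\cite[Section 5.6]{DO}. To recall it, extend $\ad(P)$ over a compact connected
oriented $4$-manifold $X$ with $\partial X = M$, and extend a generator
$\alpha$ of the Floer complex to a connection $a$ on $X$ with a cylindrical
end attached. Then
\begin{equation}\label{E:gr}
\deg\alpha \;=\; \ind(a) + 1 + b_1(X) + b_+(X) \pmod 2,
\end{equation}
where $\ind(a)$ is the index of the anti-self-duality operator.

By a framed link we mean an oriented link $\ML\subset S^3$ with integer
framings. We write $M_\ML$ for the result of surgery on $\ML$, $|\ML|$ for the
number of components, $E(\ML)$ for the linking matrix, and $b_\pm(\ML)$ for
the numbers of its positive and negative eigenvalues. The empty matrix has
determinant one. Since $E(\ML)$ presents $H_1(M_\ML)$,
\begin{equation}\label{E:count}
b_+(\ML) + b_-(\ML) + b_1(M_\ML) = |\ML|.
\end{equation}
An oriented link $\omega$ in the exterior of $\ML$ determines a $U(2)$-bundle
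$P_\omega$ over $M_\ML$ with $c_1(P_\omega)$ dual to $\omega$. When it is
admissible, we put
\[
I_*(\ML,\omega) = I_*(M_\ML,P_\omega)
\quad\text{and}\quad
e(\ML,\omega) = (-1)^{b_+(\ML)}\,\chi(I_*(\ML,\omega)).
\]

Let $\ell$ be any component of $\ML$, let $\mu$ be a small meridian of $\ell$,
and let $\ML^+$ be $\ML$ with the framing of $\ell$ raised by one. Floer's
theorem \cite{F2,BD}, in the form given in
\cite[Theorem 2.1 and Section 3.3]{SC}, says that the sequence
\begin{equation}\label{E:tri}
\cdots\to I_*(\ML\sm\ell,\omega)\to I_*(\ML,\omega\cup\mu)\to
I_*(\ML^+,\omega)\to I_*(\ML\sm\ell,\omega)\to\cdots
\end{equation}
is exact whenever the three bundles are admissible. The three maps are induced
by $2$-handle cobordisms. The handles are attached, in order, along $\ell$,
along a $(-1)$-framed meridian of $\ell$, and along a $0$-framed meridian of
$\ell$.

\begin{lemma}\label{L:tri}
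If the three bundles in \eqref{E:tri} are admissible, then
\[
e(\ML,\omega\cup\mu) = e(\ML\sm\ell,\omega) + e(\ML^+,\omega).
\]
\end{lemma}

\begin{proof}
In \eqref{E:gr} we may take for $X$ the $4$-ball with $2$-handles attached
along a surgery link. It is simply connected, so every bundle on its boundary
extends, and its intersection form is the linking matrix. Cobordism maps count
instantons of index zero, and the index is additive. Hence the map induced by
adding one component to a framed link has degree equal, mod $2$, to the
resulting change in $b_+$.

Adding a $(-1)$-framed meridian of $\ell$ to $\ML$ gives a form isomorphic to
$E(\ML^+)\oplus(-1)$. Adding a $0$-framed meridian of $\ell$ to $\ML^+$ gives
the sum of $E(\ML\sm\ell)$ and a rank two form of determinant $-1$. The maps
in \eqref{E:tri} thus have degrees
\[
b_+(\ML)-b_+(\ML\sm\ell),\qquad b_+(\ML^+)-b_+(\ML),\qquad
b_+(\ML\sm\ell)+1-b_+(\ML^+).
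\]
Once the grading of each group is shifted by $b_+$ of its link, the degrees
become $0$, $0$, $1$, and the lemma follows from exactness.
\end{proof}

Call a framed link $\ML = k\cup\MN$ with a distinguished component $k$
\emph{special} if the row of $k$ in $E(\ML)$ is zero, and call $\omega$
\emph{odd} if $\lk(k,\omega)$ is odd. For a special link,
\begin{equation}\label{E:H1}
H_1(M_\ML) = \Z\oplus H_1(M_\MN).
\end{equation}
The projection to $\Z$ is the linking number with $k$. By Poincar\'e duality
it is the intersection number with a class in $H_2(M_\ML)$, so $P_\omega$ is
admissible for every odd $\omega$. Deleting a component of $\MN$, or changing
its framing, keeps $\ML$ special and $\omega$ odd.

\begin{lemma}\label{L:pres}
Every pair $(M,P)$ as in the theorem is isomorphic to $(M_\ML,P_\omega)$ for
some special $\ML$ and odd $\omega$.
\end{lemma}

\begin{proof}
Choose a closed oriented surface $F\subset M$ on which $c_1(P)$ is odd.
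Passing to a component, we may assume that $F$ is connected. It does not
separate $M$, so some knot $\gamma$ meets it transversely in one point. Let
$Y$ be the result of an integral surgery on $\gamma$, and $k\subset Y$ the
core of the new solid torus. The meridian of $\gamma$ is a longitude of $k$.
Therefore the punctured $F$ extends to a Seifert surface $F_0$ of $k$, and
surgery on $k$ with the framing given by $F_0$ returns $M$.

By the Lickorish--Wallace theorem, $Y = M_\MN$ for some framed link $\MN$. The
surface $F_0$ can be shrunk into a neighborhood of a graph, and hence isotoped
off the surgery solid tori of $\MN$. It then lies in $S^3\sm\MN$, which shows
that $\ML = k\cup\MN$ is special and that $M = M_\ML$. Finally, represent the
dual of $c_1(P)$ by a link $\omega$ in the exterior of $\ML$. Then
$\lk(k,\omega) = F_0\cdot\omega = F\cdot\omega$ is odd.
\end{proof}

\section{Case of $H_1(M) = \Z$}\label{S:Z}
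Let $k$ be a knot in an integral homology sphere $\Sigma$, with symmetrized
Alexander polynomial $\Delta$ normalized by $\Delta(1) = 1$. Write $\Sigma-k$
and $\Sigma+0\cdot k$ for the results of $(-1)$-surgery and $0$-surgery on
$k$. The formulas of Casson \cite{AM} and Lescop \cite[Section 1.5]{LE} read
\begin{equation}\label{E:knot}
\lambda(\Sigma-k)-\lambda(\Sigma) = -\frac12\,\Delta''(1),
\qquad
\LE(\Sigma+0\cdot k) = \frac12\,\Delta''(1)-\frac1{12}.
\end{equation}

\begin{prop}\label{P:Z}
The theorem holds if $H_1(M) = \Z$.
\end{prop}

\begin{proof}
Present $(M,P)$ by a special link $k\cup\MN$ and an odd $\omega$. By
\eqref{E:H1}, the manifold $\Sigma = M_\MN$ is an integral homology sphere.
Since $k$ has linking number zero with each component of $\MN$, its Seifert
framings in $S^3$ and in $\Sigma$ agree, so $M = \Sigma+0\cdot k$. Lower the
framing of $k$ to $-1$ and apply Lemma \ref{L:tri} with $\ell = k$. The three
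manifolds are $\Sigma$, $\Sigma-k$ and $M$, and the three links have the same
$b_+$. Together with Taubes' theorem, this gives
\[
\chi(I_*(M,P)) = \chi(I_*(\Sigma-k))-\chi(I_*(\Sigma))
= 2\lambda(\Sigma-k)-2\lambda(\Sigma).
\]
By \eqref{E:knot}, the right hand side equals $-2\LE(M)-1/6$.
\end{proof}

\section{Case of arbitrary $b_1(M)\ge 1$}\label{S:gen}
Lescop defines her invariant by a surgery formula
\cite[1.4.8 and Section 1.5]{LE}, which is reproduced in another normalization
in \cite[Section 4.1]{GA}. We only need its shape:
\begin{equation}\label{E:les}
\LE(M_\ML) = (-1)^{b_-(\ML)}\sum_{\emptyset\ne\MJ\subseteq\ML}
\det E(\ML\sm\MJ)\cdot\zeta(\MJ)\;+\;h(E(\ML)).
\end{equation}
The sum runs over sublinks, $\zeta(\MJ)$ is an invariant of the oriented link
$\MJ$ which does not involve its framings, and $h$ is a function of the
linking matrix alone. We also use the connected sum formula of \cite{LE},
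\begin{equation}\label{E:sum}
\LE(M_1\,\#\,M_2) = |H_1(M_2)|\cdot\LE(M_1)+|H_1(M_1)|\cdot\LE(M_2),
\end{equation}
where the order of an infinite group is taken to be zero.

For a special link $\ML = k\cup\MN$ and an odd $\omega$, define
\begin{align*}
A(\ML) &= (-1)^{b_-(\ML)}\Big(\LE(M_\ML)+\frac1{12}\,|H_1(M_\MN)|\Big),\\
B(\ML,\omega) &= (-1)^{b_-(\ML)}\cdot\frac12\,(-1)^{b_1(M_\ML)}\,
\chi(I_*(\ML,\omega)).
\end{align*}
According to \eqref{E:H1}, the number $|H_1(M_\MN)|$ equals
$|\Tor(H_1(M_\ML))|$ if $b_1(M_\ML) = 1$, and zero otherwise. In both cases,
the theorem for $(M_\ML,P_\omega)$ is the equality $A(\ML) = B(\ML,\omega)$.

\begin{prop}\label{P:A}
Let $\ell$ be a component of $\MN$, and let $\mu$ and $\ML^+$ be as in Section
\ref{S:inst}. Then $\omega\cup\mu$ is odd, and
\begin{align*}
A(\ML^+) &= A(\ML)+A(\ML\sm\ell),\\
B(\ML^+,\omega) &= B(\ML,\omega\cup\mu)+B(\ML\sm\ell,\omega).
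\end{align*}
\end{prop}

\begin{proof}
Since $\lk(k,\mu) = 0$, the link $\omega\cup\mu$ is odd, and all three bundles
are admissible. By \eqref{E:count} we have
$B(\ML,\omega) = \frac12(-1)^{|\ML|}\,e(\ML,\omega)$, so the second identity
is Lemma \ref{L:tri}.

For the first, let $u$ be a $0$-framed unknot split from $\MN$. Surgery on
$u\cup\MN$ yields $(S^1\times S^2)\,\#\,M_\MN$, whose Lescop invariant is
$-|H_1(M_\MN)|/12$ by \eqref{E:knot} and \eqref{E:sum}. Subtract formula
\eqref{E:les} for $u\cup\MN$ from the same formula for $k\cup\MN$. The two
linking matrices are equal, so the terms $h$ cancel. Sublinks which omit the
distinguished component contribute nothing, because their determinants have a
zero row. What remains is
\[
A(\ML) = \sum_{\MJ\subseteq\MN}\det E(\MN\sm\MJ)\cdot
\big(\zeta(k\cup\MJ)-\zeta(u\cup\MJ)\big),
\]
where $\MJ$ may be empty. Now raise the framing of $\ell$ by one. If $\MJ$
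contains $\ell$, its term does not change. Otherwise $\det E(\MN\sm\MJ)$
increases by the cofactor $\det E((\MN\sm\ell)\sm\MJ)$. The total increase is
thus the same sum for $\MN\sm\ell$, which is $A(\ML\sm\ell)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Call a special link $\ML = k\cup\MN$ \emph{good} if $A(\ML) = B(\ML,\omega)$
for all odd $\omega$. By Lemma \ref{L:pres}, it suffices to show that every
special link is good. We use induction on $n = |\MN|$, the case $n = 0$ being
covered by Proposition \ref{P:Z}.

Let $\ell$ be any component of $\MN$. The link $\ML\sm\ell$ is good by
induction, so Proposition \ref{P:A} gives
\[
A(\ML^+)-B(\ML^+,\omega) = A(\ML)-B(\ML,\omega\cup\mu).
\]
Only the mod $2$ homology class of $\omega$ in the exterior of $\ML$ matters
here, and adding $\mu$ permutes the odd classes. Hence $\ML^+$ is good if and
only if $\ML$ is, and we are free to change the framings of $\MN$ as we like.

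Let $f_1,\dots,f_n$ be these framings, and let $d_j$ be the leading principal
$j\times j$ minor of $E(\MN)$, with $d_0 = 1$. Then $d_j = f_j\,d_{j-1}+c_j$,
where the integer $c_j$ does not depend on $f_j,\dots,f_n$. We can therefore
choose $f_1,\dots,f_n$ one after another so that $d_1 = \dots = d_n = 1$. With
these framings $H_1(M_\ML) = \Z$, and $\ML$ is good by Proposition \ref{P:Z}.
\end{proof}

\section{An example}\label{S:ex}
We conclude by showing that the factor $|\Tor(H_1(M))|$ has to be removed from
the second formula in \cite{PO}. Let $M = T^3\,\#\,\mathbb{RP}^3$. Since
$\LE(T^3) = 1$, see \cite[Section 1.5]{LE}, formula \eqref{E:sum} gives
$\LE(M) = 2$. By our theorem, $\chi(I_*(M,P)) = -4$ for every admissible $P$.
The formula with the extra factor would require $\chi(I_*(M,P)) = -2$ for some
$P$.

The value $-4$ can be checked directly. Let $Q$ be the bundle over
$T^3 = T^2\times S^1$ with $c_1(Q)$ dual to the circle factor. It carries two
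projectively flat connections, both non-degenerate. They have the same adjoint
connection, which extends to a flat connection over $T^2\times D^2$ with
vanishing twisted cohomology, and so with index zero. By \eqref{E:gr} both
generators are odd, and $\chi(I_*(T^3,Q)) = -2$. This agrees with the theorem,
and confirms that \eqref{E:gr} matches the sign with which we quoted Taubes'
formula. Now let $P$ be the sum of $Q$ and the trivial bundle over
$\mathbb{RP}^3$. Both $SU(2)$-representations of $\pi_1(\mathbb{RP}^3)$ are
central, so $P$ carries exactly four projectively flat connections. They are
non-degenerate and again have the same adjoint connection, hence the same
degree mod $2$. Thus $|\chi(I_*(M,P))| = 4$. The same value follows from the
count for connected sums with lens spaces in \cite[Section 8]{PO}.

\begin{remark}
The extra factor originates in the proof of \cite[Proposition 5.3]{PO}. The
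Seifert matrix calculation used there yields
$\chi(I_*(M,P)) = -2s\cdot\Delta(1)$, where $s$ is the Sato--Levine invariant
and $\Delta$ is the Alexander polynomial of a knot in a rational homology
sphere $\Sigma$. The value $\Delta(1) = 1$ is then carried over from the
torsion free case, although in the normalization of that paper
$\Delta(1) = |H_1(\Sigma)| = |\Tor(H_1(M))|$. For $b_1(M)\ge 2$, our theorem
shows that the printed formula holds exactly when $H_1(M)$ is torsion free or
$\LE(M) = 0$.
\end{remark}

\end{document}
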